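\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Invariant half-spaces for generic rank-one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\"uller and Tcaciuc that every
operator on an infinite-dimensional complex Banach space acquires an invariant
subspace of infinite dimension and codimension after an arbitrarily small
perturbation of rank at most one. The proof rests on the Baire theorem and
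elementary complex analysis, and uses no basic sequences. It also shows that a
generic rank-one perturbation has such a subspace.
\end{abstract}
\maketitle

\section{Introduction}

By the examples of Enflo \cite{E} and Read \cite{R}, a bounded linear operator
on an infinite-dimensional complex Banach space may have no nontrivial closed
invariant subspace. One can ask instead what happens after a small
perturbation. An eigenvector is easily created in this way, so the interest
lies in invariant \emph{half-spaces}, that is, closed invariant subspaces whose
dimension and codimension are both infinite.

Brown and Pearcy \cite{BP} obtained them on Hilbert spaces by means of small
compact perturbations. The study of finite-rank perturbations began in
\cite{APTT}. Rank one was shown to suffice by Popov and Tcaciuc \cite{PT} in
reflexive spaces, and by Tcaciuc \cite{T1} in general. The final form of the
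result, with control of both the rank and the norm, is due to M\"uller \cite{M}
and Tcaciuc \cite{T3}.

\begin{theorem}\label{main}
Every operator $T$ on an infinite-dimensional complex Banach space admits, for
each $\e>0$, an operator $F$ with $\operatorname{rank}F\le1$ and $\|F\|<\e$ for
which $T-F$ has an invariant half-space.
\end{theorem}

Both proofs extract a basic sequence from normalized resolvent vectors and
build $F$ from a biorthogonal sequence. In \cite{M} this is done once in the
space, using the Kadets--Pe\l czy\'nski and Eberlein--\v Smulian theorems, and
once in its dual, using the Johnson--Rosenthal theorem. A third argument treats
the case where $T$ and $T^*$ have infinite ascent at a suitable point of the
essential spectrum. In \cite{T3} the results of \cite{T1} reduce the problem to
quasinilpotent operators, which require a further case analysis and another
application of the Johnson--Rosenthal theorem.

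The proof in this note needs no selection theorems, weak topologies or Fredholm
theory, and no reduction to separable spaces. If $T$ is algebraic, then it has
an infinite-dimensional eigenspace and we take $F=0$. Otherwise we show that,
for a generic rank-one operator $F$, the operators $T-F$ and $(T-F)^*$ have
infinitely many common eigenvalues. Half of the corresponding eigenvectors of
$T-F$ then span a half-space.

The closest earlier argument is that of Tcaciuc \cite{T2}. For quasinilpotent
$T$ he produced infinitely many eigenvalues of rank-one perturbations by
applying the great Picard theorem to a scalar resolvent function. Assuming that
$T$ and $T^*$ have no eigenvalues, he then obtained half-spaces from the
Kadets--Pe\l czy\'nski theorem. Our Proposition \ref{P} takes the place of the
Picard theorem and makes no assumption on the spectrum. The description of the
new eigenvalues as zeros of a perturbation determinant is classical, see
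\cite[Lemma 2.1]{T2}; for recent work on spectra of rank-one perturbations see
\cite{BDKMP}, \cite{BK}, \cite{H}. The passage from common eigenvalues of an
operator and its adjoint to a half-space comes from the proof of
\cite[Theorem 2.7]{PT}. The extension by zero in Lemma \ref{L} is an elementary
case of a theorem of Rad\'o \cite{Ra}, and is verified directly.

\section{Preliminaries}

Throughout, $X$ is an infinite-dimensional complex Banach space with dual
$X^*$, and $T$ belongs to the algebra $B(X)$ of bounded linear operators on
$X$. We write $N(T)$ for the kernel of $T$ and $\bigvee$ for the closed linear
span. The operator $T$ is \emph{algebraic} if $p(T)=0$ for some nonzero
polynomial $p$.

Let $\Omega$ be the unbounded component of $\CC\setminus\si(T)$. Then
$K=\CC\setminus\Omega$ is a nonempty compact set. For $z\in\Omega$ put
$R(z)=(T-z)^{-1}$. By the Neumann series, the open disc with centre $z$ and
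radius $\|R(z)\|^{-1}$ misses $\si(T)$, and so it lies in $\Omega$. Thus
\begin{equation}\label{dist}
\|R(z)\|^{-1}\le\dist(z,K)\qquad(z\in\Omega).
\end{equation}

For $u\in X$ and $u^*\in X^*$, let $u\otimes u^*$ be the operator
$x\mapsto\langle x,u^*\rangle u$. Its norm is $\|u\|\cdot\|u^*\|$. Its
perturbation determinant is the analytic function
$$
\Delta_{u,u^*}(z)=1-\langle R(z)u,u^*\rangle\qquad(z\in\Omega).
$$
This function tends to $1$ at infinity and $\Omega$ is connected, so its zeros
are isolated. For $S=T-u\otimes u^*$ and $z\in\Omega$, the definitions give
\begin{equation}\label{eigen}
(S-z)R(z)u=\Delta_{u,u^*}(z)\,u,\qquad
(S^*-z)R(z)^*u^*=\Delta_{u,u^*}(z)\,u^*.
\end{equation}

Finally, we recall the Hurwitz theorem \cite[VII.2.5]{C}. If analytic functions
$f_k$ converge locally uniformly to $f$ and $z_0$ is an isolated zero of $f$,
then each neighbourhood of $z_0$ contains a zero of $f_k$ for all large $k$.

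\section{Main result}

We first show that only for algebraic operators can the resolvent be dominated
near $K$ by a scalar analytic function.

\begin{lemma}\label{L}
Let $U\supset K$ be open, let $f$ be analytic on $U\setminus K$, and suppose
that $\|R(z)\|\le|f(z)|$ for all $z\in U\setminus K$. Then $T$ is algebraic.
\end{lemma}

\begin{proof}
The function $f$ has no zeros, and $|1/f(z)|\le\dist(z,K)$ by \eqref{dist}.
Define $g=1/f^2$ on $U\setminus K$ and $g=0$ on $K$. Then
$$
|g(z)|\le|z-\la|^2\qquad(z\in U,\ \la\in K),
$$
so $g$ has complex derivative $0$ at each point of $K$. Hence $g$ is analytic
on $U$, and its zero set is $K$. The set of accumulation points of $K$ is
compact, and by the identity theorem it is also open in $\CC$. It is therefore
empty, and $K$ is finite.

Let $p$ be the monic polynomial having the same zeros as $g$, with the same
multiplicities. Then $p/g$ extends analytically to $U$, and
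$$
\|p(z)R(z)\|\le|p(z)f(z)|\le\Bigl|\frac{p(z)}{g(z)}\Bigr|\dist(z,K)
\qquad(z\in U\setminus K).
$$
So the finitely many singularities of $p(z)R(z)$ are removable, and the Cauchy
theorem gives
\[
p(T)=-\frac1{2\pi i}\int_{|z|=\|T\|+1}p(z)R(z)\,dz=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{P}
Suppose that $T$ is not algebraic. Then $\Delta_{u,u^*}$ has infinitely many
zeros for all $(u,u^*)$ in a dense $G_\delta$ subset of the Banach space
$X\times X^*$.
\end{proposition}

\begin{proof}
For $n\in\NN$ let $U_n=\{z\in\CC:\dist(z,K)<1/n\}$ and
$$
A_n=\{(u,u^*)\in X\times X^*:\Delta_{u,u^*}\text{ has no zero in }
U_n\setminus K\}.
$$
If $\Delta_{u,u^*}$ has only finitely many zeros, then $(u,u^*)\in A_n$ for
some $n$. Norm convergence of pairs implies locally uniform convergence of
their determinants on $\Omega$, so each $A_n$ is closed by the Hurwitz theorem.
By the Baire theorem, it remains to show that $A_n$ has empty interior.

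Suppose that there are $(u,u^*)$ and $r>0$ such that $(u+v,u^*+v^*)\in A_n$
whenever $\|v\|,\|v^*\|\le r$. Fix such $v,v^*$ and a point
$z\in U_n\setminus K$. The polynomial
$$
t\longmapsto 1-\bigl\langle R(z)(u+tv),\,u^*+tv^*\bigr\rangle
$$
has no root with $|t|\le1$. Its degree is at most two, its constant term is
$\Delta_{u,u^*}(z)$, and its coefficient of $t^2$ is
$-\langle R(z)v,v^*\rangle$. Either this coefficient is zero, or there are two
roots whose product has modulus greater than $1$. In both cases
$$
|\langle R(z)v,v^*\rangle|\le|\Delta_{u,u^*}(z)|.
$$
Taking the supremum over $v$ and $v^*$, we obtain
$$
\|R(z)\|\le r^{-2}|\Delta_{u,u^*}(z)|\qquad(z\in U_n\setminus K).
$$
By Lemma \ref{L}, $T$ is algebraic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to find $F$ of rank at most one with $\|F\|<\e$, linearly
independent eigenvectors $x_1,x_2,\dots$ of $T-F$, and linearly independent
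functionals $x_1^*,x_2^*,\ldots\in X^*$ such that
\begin{equation}\label{orth}
\langle x_m,x_n^*\rangle=0\qquad(m\ne n).
\end{equation}
Indeed, $L=\bigvee_{n=1}^\infty x_{2n}$ is then infinite-dimensional and
invariant for $T-F$. It has infinite codimension because it is annihilated by
$x_1^*,x_3^*,x_5^*,\dots$.

Suppose first that $T$ is not algebraic. By Proposition \ref{P}, there is a
pair $(u,u^*)$ with $\|u\|\cdot\|u^*\|<\e$ such that $\Delta_{u,u^*}$ has
distinct zeros $z_1,z_2,\dots$. In particular, $u\ne0$ and $u^*\ne0$. Put
$$
F=u\otimes u^*,\qquad x_n=R(z_n)u,\qquad x_n^*=R(z_n)^*u^*.
$$
By \eqref{eigen}, $x_n$ and $x_n^*$ are eigenvectors of $T-F$ and $(T-F)^*$,
respectively, with eigenvalue $z_n$. Since the $z_n$ are distinct, both
sequences are linearly independent, and \eqref{orth} follows from
$$
z_m\langle x_m,x_n^*\rangle=\langle(T-F)x_m,x_n^*\rangle
=z_n\langle x_m,x_n^*\rangle.
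$$

Now suppose that $(T-\la_1)\cdots(T-\la_k)=0$, and put $F=0$. Since
$\dim N(AB)\le\dim N(A)+\dim N(B)$ for any operators $A,B$, some eigenspace
$E=N(T-\la_j)$ is infinite-dimensional. Inductively, choose a nonzero
$x_n\in E$ annihilated by $x_1^*,\dots,x_{n-1}^*$, and then, by the
Hahn--Banach theorem, choose $x_n^*\in X^*$ with
$\langle x_m,x_n^*\rangle=\delta_{m,n}$ for $m\le n$. The two sequences are
biorthogonal, so they are linearly independent and satisfy \eqref{orth}.
\end{proof}

\begin{remark}
The argument gives more than Theorem \ref{main}.
\begin{itemize}
\item[(i)] For every $T$, the operator $T-u\otimes u^*$ has an invariant
half-space for all $(u,u^*)$ in a dense $G_\delta$ subset of $X\times X^*$. For
non-algebraic $T$ this was shown above. For algebraic $T$ every pair will do:
replace $E$ by $E\cap N(u^*)$, on which $u\otimes u^*$ vanishes.
\item[(ii)] For non-algebraic $T$, the half-space $L$ is invariant for every
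operator commuting with $T-F$. Indeed, $(T-F)x=z_nx$ implies
$x=\langle x,u^*\rangle x_n$, so each $x_n$ spans a whole eigenspace of $T-F$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{APTT} G. Androulakis, A. I. Popov, A. Tcaciuc, V. G. Troitsky,
\emph{Almost invariant half-spaces of operators on Banach spaces},
Integral Equations Operator Theory 65 (2009), 473--484.

\bibitem{BDKMP} J. Bra\v ci\v c, R. Drnov\v sek, M. Kandi\'c, V. M\"uller,
A. Peperko, \emph{Bounded spectral radii of rank-one perturbations and
invariant subspaces}, arXiv:2612.04103.

\bibitem{BK} J. Bra\v ci\v c, M. Kandi\'c,
\emph{On operators with many spectral components}, arXiv:2611.12208.

\bibitem{BP} A. Brown, C. Pearcy, \emph{Compact restrictions of operators},
Acta Sci. Math. (Szeged) 32 (1971), 271--282.

\bibitem{C} J. B. Conway, \emph{Functions of One Complex Variable I},
2nd ed., Springer, New York, 1978.

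\bibitem{E} P. Enflo, \emph{On the invariant subspace problem for Banach
spaces}, Acta Math. 158 (1987), 213--313.

\bibitem{H} M. Hansmann, \emph{Prescribed spectral configurations under
rank-one perturbations}, arXiv:2610.33630.

\bibitem{M} V. M\"uller, \emph{Invariant half-spaces for rank-one
perturbations}, arXiv:2006.10507.

\bibitem{PT} A. I. Popov, A. Tcaciuc, \emph{Every operator has
almost-invariant subspaces}, J. Funct. Anal. 265 (2013), 257--265.

\bibitem{Ra} T. Rad\'o, \emph{\"Uber eine nicht fortsetzbare Riemannsche
Mannigfaltigkeit}, Math. Z. 20 (1924), 1--6.

\bibitem{R} C. J. Read, \emph{A solution to the invariant subspace problem},
Bull. London Math. Soc. 16 (1984), 337--401.

\bibitem{T1} A. Tcaciuc, \emph{The invariant subspace problem for rank-one
perturbations}, Duke Math. J. 168 (2019), 1539--1550.

\bibitem{T2} A. Tcaciuc, \emph{On quasinilpotent operators and the invariant
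subspace problem}, arXiv:1805.03277.

\bibitem{T3} A. Tcaciuc, \emph{Invariant subspace problem for rank-one
perturbations: the quantitative version}, J. Funct. Anal. 283 (2022), 109548.

\end{thebibliography}

\end{document}
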